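\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn*}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Free sets and unique $\ell_1$ asymptotic models]{Free sets and spaces with
a unique $\ell_1$ asymptotic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Georgiou, and Motakis proved that a reflexive Banach space with an
unconditional basis may have $\ell_1$ as its unique asymptotic model without being
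Asymptotic $\ell_1$. We give a short proof, in which the norm is the supremum of
the Tsirelson norm over the free sets of a set mapping. The same argument, followed
by passing to a block subspace, gives their stronger theorem of Maurey--Rosenthal
type, in which no subsequence of the basis spans an Asymptotic $\ell_1$ space.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic behavior of a Banach space can be tested on arrays of sequences or
on trees. Arrays lead to the asymptotic models of Halbeisen and Odell \cite{HO},
and trees to the Asymptotic $\ell_p$ spaces of Maurey, Milman, and
Tomczak-Jaegermann \cite{MMT}. This paper concerns the gap between the two tests
for $p=1$. Its study goes back to the following question, where $\mathscr{F}_0(X)$
stands for the normalized weakly null sequences of $X$.

\begin{pr}[\cite{HO}]\label{problem}
If $X$ has a unique asymptotic model with respect to $\mathscr{F}_0(X)$, must some
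infinite dimensional subspace of $X$ be Asymptotic $\ell_p$, for some
$1\le p<\infty$, or Asymptotic $c_0$?
\end{pr}

For $c_0$, Freeman, Odell, Sari, and Zheng showed that one need not even pass to a
subspace.

\begin{thm}[\cite{FOSZ}]
A separable space without copies of $\ell_1$ is Asymptotic $c_0$ as soon as all
asymptotic models of its normalized weakly null arrays are equivalent to the unit
vector basis of $c_0$.
\end{thm}

Argyros, Georgiou, and Motakis \cite{AGM} discovered that nothing of the kind holds
for $\ell_1$. Our aim is to give simpler proofs of their two theorems.

\begin{thm}[\cite{AGM}]\label{main}
Some reflexive space $X$ with a $1$-unconditional basis is not Asymptotic $\ell_1$,
although every asymptotic model generated by sequences in $\mathscr{F}_0(X)$ is
$2$-equivalent to the unit vector basis of $\ell_1$.
\end{thm}

As in \cite{AGM}, given a countable ordinal $\xi\ge1$, the space can be made to
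contain a weakly null $c_0$-tree, or an $\ell_p$-tree for a prescribed
$1<p<\infty$, of height $\omega^\xi$.

\begin{thm}[\cite{AGM}]\label{strong}
The space in Theorem \ref{main} can be chosen so that no subsequence of its basis
spans an Asymptotic $\ell_1$ space. In fact, given a countable ordinal $\xi\ge1$,
it can be chosen so that every subsequence of its basis supports a block $c_0$-tree
of height $\omega^\xi$.
\end{thm}

The example for Theorem \ref{main} is quickly described. Attach to each $t\in\N$ a
Schreier set $C_t\subset\{1,\ldots,t-1\}$, using every Schreier set infinitely
often. Call $A\subset\N$ free if $A\cap C_t=\emptyset$ for all $t\in A$, and put
\begin{equation}\label{norm}
\|x\|=\sup\big\{\|Ax\|_T: A\text{ is free}\big\},
\end{equation}
where $T$ is Tsirelson's space. Along a tree, each new coordinate $t$ may be chosen
so that $C_t$ consists of the earlier ones, and this produces $\ell_\infty^n$. The
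rows of an array are fixed in advance. Compactness of the Schreier family then lets
us choose each vector so that the sets $C_t$ coming from later rows almost never
meet its support, and this produces $\ell_1^n$.

Two basic ideas come from \cite{AGM}: to constrain the supports of Tsirelson
functionals, and to turn norming functionals into measures on a countable compact
space. Indeed, if $C_t$ is instead the set of predecessors of $t$ in a well-founded
tree, then the free sets are the antichains and \eqref{norm} is the $c_0$ variant
mentioned at the end of \cite[Section 3]{AGM}. The proof there decomposes the
measures, atom by atom of their limit, into pairwise incomparable pieces. Here the
limit measure is only used to see that certain clopen sets are small, and no
decomposition is needed. Reflexivity is inherited from the tails of Tsirelson
functionals, by the type of argument used in \cite{T}, without tree analyses or
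James' distortion theorem.

The saving is greater for Theorem \ref{strong}. Its proof in \cite{AGM} needs a
second norming set, essentially incomparable families, successor limits of
measures, and special convex combinations. We obtain it from a block subspace of a
space covered by the first argument. Letting a weight encode the preceding choices
is the idea of Maurey and Rosenthal \cite{MR}, and our weights are modeled on the
interpolation norms of \cite{DFJP}.

Finally, Problem \ref{problem} itself was later answered in the negative by
Argyros, Georgiou, Manoussakis, and Motakis \cite{AGMM}. Their construction is
considerably longer and builds on the measure lemmas of \cite{AGM}. We do not
recover that result, and we use no result from either paper.

\begin{notn*}
Scalars are real and $\N=\{1,2,\ldots\}$. For $A,B\subset\N$, the relation $A<B$
means that $a<b$ for all $a\in A$ and $b\in B$; an integer is treated as a
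singleton, and $A\le B$ is defined likewise. We write $Ax$ for the restriction of a
sequence $x$ to $A$, $\chi_A$ for the indicator of $A$, and $f(x)=\sum_tf(t)x(t)$.
Sets of sequences, and families of subsets of $\N$, carry the topology of pointwise
convergence. We write $G\sqsubset F$ if $G$ is a nonempty proper initial segment of
$F$. Standard facts on bases can be found in \cite{LT}.
\end{notn*}

\section{Asymptotic structures}

We collect the definitions and the one easy observation that we shall need.

\begin{dfn}[\cite{HO}]
Normalized sequences $(x^l_j)_j$, $l\in\N$, generate $(v_l)_l$ as an asymptotic
model if, for every $n$,
\[
\Big\|\sum_{l=1}^na_lx^l_{j_l}\Big\|\longrightarrow\Big\|\sum_{l=1}^na_lv_l\Big\|
\qquad\text{as } j_1\to\infty,\quad j_1<\cdots<j_n,
\]
uniformly for $a_1,\ldots,a_n\in[-1,1]$. A space has a unique asymptotic model with
respect to a class of sequences if all the asymptotic models generated by sequences
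from that class are equivalent.
\end{dfn}

\begin{dfn}[\cite{MMT}]
Consider a game of $n$ rounds in $X$. In round $l$, player (S) names a finite
codimensional subspace $Y_l$ and player (V) answers with a unit vector
$y_l\in Y_l$. The space is Asymptotic $\ell_1$ if there is a $c>0$ such that, for
every $n$, (S) can force $\|\sum_{l\le n}a_ly_l\|\ge c\sum_{l\le n}|a_l|$ for all
scalars $a_l$.
\end{dfn}

Let $\Sch_1=\{F\subset\N:|F|\le\min F\}\cup\{\emptyset\}$ be the Schreier family,
and let $\Sch_\xi$, $1\le\xi<\omega_1$, be the generalized Schreier families of
\cite{AA}. Each $\Sch_\xi$ is a compact family of finite sets which contains
$\Sch_1$, is closed under taking subsets, and is spreading, that is, closed under
moving the elements of a set to the right. Ordered by initial segments, it is a
tree of height $\omega^\xi$. We fix $\xi$ for the rest of the paper. The choice
$\xi=1$ suffices for everything except the statements on heights.

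\begin{dfn}
A tree of height $\omega^\xi$ in $X$ is a family of unit vectors $x_F$,
$\emptyset\ne F\in\Sch_\xi$. Its branches are the sequences
$(x_{\{k_1,\ldots,k_l\}})_{l=1}^n$ with $\{k_1<\cdots<k_n\}\in\Sch_\xi$. It is
weakly null if, for every non-maximal $F\in\Sch_\xi$, $x_{F\cup\{k\}}\to0$ weakly
as $k\to\infty$. It is an $\ell_p$-tree (resp.\ a $c_0$-tree) if its branches are
uniformly equivalent to the unit vector bases of $\ell_p^n$ (resp.\
$\ell_\infty^n$).
\end{dfn}

\begin{lem}\label{game}
A space containing a weakly null $c_0$-tree, or a weakly null $\ell_p$-tree with
$p>1$, of height $\omega^\xi$ is not Asymptotic $\ell_1$.
\end{lem}

\begin{proof}
The distance from a weakly null sequence to a finite codimensional subspace tends
to zero. So, whatever (S) does, (V) can pick $n\le k_1<\cdots<k_n$ and unit vectors
$y_l\in Y_l$ with $\|y_l-x_{\{k_1,\ldots,k_l\}}\|<1/n$. Then
$\|y_1+\cdots+y_n\|=o(n)$.
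\end{proof}

\section{A family of spaces with a unique $\ell_1$ asymptotic model}

In this section we introduce the spaces, show that they are reflexive with a unique
$\ell_1$ asymptotic model, and deduce Theorem \ref{main}.

\subsection{Tsirelson sets}
Tsirelson's space $T$, in the form of \cite{FJ} (see also \cite{CS}), is the
completion of $c_{00}$ under the norm satisfying
\[
\|x\|_T=\max\Big\{\|x\|_\infty,\ \frac12\sup\Big\{\sum_{l=1}^n\|E_lx\|_T:
n\le E_1<\cdots<E_n\Big\}\Big\}.
\]
It is reflexive, and the unit vectors form a normalized $1$-unconditional basis.
Hence its dual unit ball $B_{T^*}$ has the following properties, which are
essentially those listed by Tsirelson in \cite{T}.

\begin{dfn}
A Tsirelson set is a compact set $H\subset[-1,1]^\N$ such that:
\begin{itemize}
\item[(T1)] If $h\in H$ and $|g|\le|h|$ pointwise, then $g\in H$. Also, no
coordinate vanishes identically on $H$.
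\item[(T2)] If $h_1,\ldots,h_n\in H$ are finitely supported and
$n\le\supp h_1<\cdots<\supp h_n$, then $\frac12\sum_{l=1}^nh_l\in H$.
\item[(T3)] For every $h\in H$ and $c\ge1$ there is an $N$ with
$c\,\chi_{(N,\infty)}h\in H$.
\end{itemize}
\end{dfn}

For Theorem \ref{main} one may think of $H=B_{T^*}$ throughout.

\subsection{Definition of the spaces}

\begin{dfn}
Let $\C$ be a compact family of finite subsets of $\N$ with $\emptyset\in\C$. A
coding in $\C$ is a sequence $C=(C_t)_{t\in\N}$ in $\C$ with $C_t<t$ for all $t$.
It is full if every member of $\C$ occurs infinitely often. A set $A\subset\N$ is
free if $A\cap C_t=\emptyset$ for every $t\in A$.
\end{dfn}

Full codings exist: list the members of $\C$, each infinitely often, and replace
the $t$-th term by $\emptyset$ whenever it fails to precede $t$.

\begin{dfn}
Given a Tsirelson set $H$ and a coding $C$, let
\[
K=\{f\in H:\supp f\text{ is free}\},
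\]
and let $X(H,C)$ be the completion of $c_{00}$ under the norm
$\|x\|=\sup_{f\in K}f(x)$.
\end{dfn}

\begin{rem}\label{properties}
We shall only use the following properties of $K$.
\begin{itemize}
\item[(i)] $K$ is compact, being cut out of $H$ by the equations $f(s)f(t)=0$,
$s\in C_t$.
\item[(ii)] $K$ satisfies (T1) and (T3), since singletons and subsets of free sets
are free. In particular $(e_t)_t$ is a $1$-unconditional basis of $X(H,C)$.
\item[(iii)] Let $g_1,\ldots,g_n\in K$ be finitely supported, with
$n\le\supp g_1<\cdots<\supp g_n$. If $C_t\cap\supp g_k=\emptyset$ whenever $k<l$
and $t\in\supp g_l$, then $\frac12\sum_l\pm g_l\in K$ for all signs. Indeed, (T2)
applies, and the union of the supports is free because $C_t<t$.
\end{itemize}
\end{rem}

The next proposition is the main step.

\begin{prop}\label{lower}
For $1\le l\le n$, let $(x^l_j)_j$ be a sequence of finitely supported unit vectors
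in $X(H,C)$ with $\min\supp x^l_j\to\infty$, and let $0<\e<1$. Then there are
$j_1<\cdots<j_n$, with $j_1$ as large as we wish, such that for all scalars
\[
\Big\|\sum_{l=1}^na_lx^l_{j_l}\Big\|\ge\frac{1-\e}{2}\sum_{l=1}^n|a_l|.
\]
\end{prop}

\begin{proof}
Choose $f^l_j\in K$, supported in $\supp x^l_j$, with $f^l_j(x^l_j)=1$ and
$f^l_j(t)x^l_j(t)\ge0$ for all $t$. Define probability measures on $\C$ and clopen
subsets of $\C$ by
\[
\mu^l_j=\sum_tf^l_j(t)x^l_j(t)\,\delta_{C_t},\qquad
U^l_j=\{D\in\C:D\cap\supp x^l_j\ne\emptyset\}.
\]
As $\C$ is compact and metrizable, we may pass to a common subsequence so that
$(\mu^l_j)_j$ converges weak$^*$ to a probability measure $\mu^l$ for each $l$.
Every $D\in\C$ is finite, so it lies in $U^l_j$ for only finitely many $j$. By
dominated convergence, $\lim_j\mu^r(U^l_j)=0$ for all $r,l\le n$.

We choose $j_1<\cdots<j_n$ in turn, with
$n\le\supp x^1_{j_1}<\cdots<\supp x^n_{j_n}$, so that
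\[
\mu^r(U^l_{j_l})<\e/n\quad\text{for all }r\le n,\qquad
\mu^l_{j_l}(U^k_{j_k})<\e/n\quad\text{for all }k<l.
\]
At step $l$, every large $j_l$ will do. For the second condition, this is because
$U^k_{j_k}$ is clopen and $\mu^l(U^k_{j_k})<\e/n$ was secured at step $k$.

Obtain $g_l$ from $f^l_{j_l}$ by deleting the coordinates $t$ with
$C_t\in\bigcup_{k<l}U^k_{j_k}$. Then
\[
g_l(x^l_{j_l})=1-\mu^l_{j_l}\Big(\bigcup_{k<l}U^k_{j_k}\Big)>1-\e,
\]
and Remark \ref{properties}(iii) gives $\frac12\sum_l\pm g_l\in K$. Give $g_l$ the
sign of $a_l$ and evaluate this functional at $\sum_la_lx^l_{j_l}$.
\end{proof}

\begin{cor}\label{model}
Every asymptotic model $(v_l)_l$ generated by normalized weakly null sequences in
$X(H,C)$ satisfies $\frac12\sum|a_l|\le\|\sum a_lv_l\|\le\sum|a_l|$ for all
$(a_l)\in c_{00}$.
\end{cor}

\begin{proof}
Up to a perturbation tending to zero in norm, a normalized weakly null sequence
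consists of finitely supported unit vectors whose supports tend to infinity. So the
lower bound follows from Proposition \ref{lower}. The upper bound is the triangle
inequality.
\end{proof}

\begin{prop}\label{reflexive}
The space $X(H,C)$ is reflexive.
\end{prop}

\begin{proof}
Let $(x_j)_j$ be a normalized block sequence. By (T3) for $K$, we have
$\limsup_j|f(x_j)|\le1/c$ for all $f\in K$ and $c\ge1$. Thus, under the natural
isometric embedding of $X(H,C)$ into the space of continuous functions on $K$, the
sequence $(x_j)_j$ is bounded and pointwise null. By dominated convergence it is
weakly null, so the basis is shrinking.

Proposition \ref{lower}, with all rows equal to $(x_j)_j$, gives
$\|x_{j_1}+\cdots+x_{j_n}\|\ge n/4$ for suitable indices. Hence no normalized block
sequence is equivalent to the unit vector basis of $c_0$, and the unconditional
basis is boundedly complete. By James' theorem \cite[Theorem 1.b.5]{LT}, a space
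with a shrinking and boundedly complete basis is reflexive.
\end{proof}

\subsection{The first example}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a full coding in $\Sch_\xi$ and let $X=X(B_{T^*},C)$, so that the norm
is given by \eqref{norm}. In view of Corollary \ref{model}, Proposition
\ref{reflexive}, and Lemma \ref{game}, it remains to find a weakly null $c_0$-tree.
By recursion on $|F|$, choose for each nonempty $F\in\Sch_\xi$ an integer
\[
t_F\ge\max F\qquad\text{with}\qquad C_{t_F}=\{t_G:G\sqsubset F\}.
\]
This is possible because the set on the right arises from $F\setminus\{\max F\}$ by
moving elements to the right, and so belongs to $\Sch_\xi$. The tree $(e_{t_F})_F$
is weakly null since the basis is shrinking. If $e_{t_1},\ldots,e_{t_n}$ is a
branch, then $C_{t_l}=\{t_1,\ldots,t_{l-1}\}$ for each $l$. A free set therefore
contains at most one $t_l$, and $\|\sum_la_le_{t_l}\|=\max_l|a_l|$.
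\end{proof}

\begin{rem}
Here is the variant with $\ell_p$-trees, $1<p<\infty$; it is not used later. Keep
$C$ and $(t_F)_F$ as above and let $1/p+1/q=1$. Let $T_\xi$ be defined like $T$,
with the condition $n\le E_1$ replaced by $\{\min E_l:l\le n\}\in\Sch_\xi$. This
space is also reflexive (see \cite[Section 1]{AD}), so $H=B_{T_\xi^*}$ is a
Tsirelson set, and it contains $\frac12\chi_F$ for all $F\in\Sch_\xi$. Call
$b\in[0,1]^\N$ $q$-free if $\sum_{s\in C_t\cup\{t\}}b(s)^q\le1$ whenever
$b(t)\ne0$, and replace $K$ by the set of pointwise products $bh$ with $b$ $q$-free
and $h\in H$.

The $q$-free sequences form a compact set closed under restrictions, which gives
(i) and (ii) of Remark \ref{properties}. For (iii), write $g_l=b_lh_l$ with both
factors supported on $\supp g_l$, and note that $\sum_lb_l$ is $q$-free. So
Corollary \ref{model} and Proposition \ref{reflexive} still hold. On a branch, a
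nonnegative $b$ supported in $\{t_1,\ldots,t_n\}$ is $q$-free exactly when
$\|b\|_q\le1$, as one sees from its last nonzero coordinate. Since
$\{t_1,\ldots,t_n\}\in\Sch_\xi$, we get
$\frac12\|(a_l)\|_p\le\|\sum_la_le_{t_l}\|\le\|(a_l)\|_p$.
\end{rem}

\section{Trees in every subsequence of the basis}

Reflexivity and the conclusion of Corollary \ref{model} pass to subspaces. To prove
Theorem \ref{strong} it is therefore enough to find, in some $X(H,C)$, a block
sequence each of whose subsequences supports a $c_0$-tree.

Write each $t\in\N$ as $t=2^i+w$ with $i\ge0$ and $0\le w<2^i$, and call $w=w(t)$
the weight of $t$. Note that $w(t)<t$. Let $R_w$ be the set of integers of weight
$w$. Our block sequence will be
\[
u_i=\sum_{2^i\le t<2^{i+1}}e_t,\qquad i\in\N.
\]
Thus every weight occurs in all but finitely many $u_i$. We shall arrange that each
weight dominates the others on suitable combinations of the $u_i$.

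Put $m_0=2$, $m_{w+1}=m_w^4$, and
\[
\phi_w(s)=\min\{m_ws,\ \sqrt{s}/m_w\},\qquad s\ge0.
\]
Let $H$ consist of all sequences $f$ for which there is an $h\in B_{T^*}$, called a
witness of $f$, with $|f(t)|\le\phi_{w(t)}(|h(t)|)$ for all $t$.

\begin{lem}
$H$ is a Tsirelson set.
\end{lem}

\begin{proof}
The set $H$ is compact because $B_{T^*}$ is compact and each $\phi_w$ is
continuous, and (T1) is clear. A witness of $f$ may be restricted to $\supp f$.
Then (T2) follows from (T2) for the witnesses and $\phi_w(s/2)\ge\phi_w(s)/2$,
while (T3) follows from (T3) for the witness and $\phi_w(c^2s)\ge c\,\phi_w(s)$,
$c\ge1$.
\end{proof}

Next we define the coding. The basis of $T$ is weakly null, so $\chi_L\notin T^*$
for infinite $L\subset\N$, that is,
\begin{equation}\label{unbounded}
\sup_N\|\chi_{L\cap[1,N]}\|_{T^*}=\infty.
\end{equation}
Consequently the family $\B$, consisting of $\emptyset$ and the finite sets $B$
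with $\|\chi_B\|_{T^*}\le\min B$, is compact. Let $\C$ consist of $\emptyset$ and
the unions of nonempty members $B_1<\cdots<B_n$ of $\B$ with
$\{\min B_l:l\le n\}\in\Sch_\xi$. This family is compact too. Indeed, any sequence
in $\C$ has a subsequence along which the sets of minima converge to a member of
$\Sch_\xi$, say with $n$ elements, and the first $n$ pieces converge in $\B$; the
other pieces then tend to infinity.

Take a full coding $(D_w)_{w\in\N}$ in $\C$, set $D_0=\emptyset$, and let
$C_t=D_{w(t)}$. This is a coding in $\C$. From now on $\|\cdot\|$ is the norm of
$X(H,C)$. The definition of $\phi_v$ gives at once
\begin{equation}\label{row}
\|y\|\le\min\{m_v\|y\|_T,\ \|y\|_1/m_v\}\qquad
\text{if }y\in c_{00}\text{ and }\supp y\subset R_v.
\end{equation}
We also use that shifting a vector to the left does not increase its norm in $T$.
This follows by induction from the formula for $\|\cdot\|_T$ (see \cite{CS}).

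\begin{lem}\label{vector}
For every $w\in\N$ and infinite $M\subset\N$, there are
$x\in\operatorname{span}\{u_i:i\in M\}$ with $\supp x>w$ and $B\in\B$ with
$B\subset R_w$ such that
\[
\tfrac12\le\|Bx\|\le1\qquad\text{and}\qquad\|x-Bx\|\le2^{-w}.
\]
\end{lem}

\begin{proof}
Discarding finitely many elements of $M$, assume that $2^{\min M}>m_w^4$; note that
$m_w^4>w$. By \eqref{unbounded} there is a longest initial segment $I$ of $M$ such
that $B=\{2^i+w:i\in I\}$ satisfies $\rho:=\|\chi_B\|_{T^*}\le m_w^4$. Then
$B\in\B$, and $\rho>m_w^4-1$ by maximality. Choose $a_i\ge0$, $i\in I$, such that
$y=\sum_{i\in I}a_ie_{2^i+w}$ has $\|y\|_T=1$ and $\sum_{i\in I}a_i=\rho$. Put
\[
x=\frac1{m_w}\sum_{i\in I}a_iu_i,\qquad\text{so that}\qquad Bx=R_wx=y/m_w.
\]
By \eqref{row}, $\|Bx\|\le1$. The sequence $f=m_w^{-3}\chi_B$ lies in $H$, with
witness $m_w^{-4}\chi_B$. Its support is free, since $C_t=D_w<w<B$ for $t\in B$.
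Hence $\|Bx\|\ge f(Bx)=\rho/m_w^4\ge1/2$.

For $v<w$, the vector $R_vx$ is a left shift of $y/m_w$, so $\|R_vx\|_T\le1/m_w$.
For $v>w$, we have $\|R_vx\|_1\le\rho/m_w\le m_w^3$. Therefore \eqref{row} and
$m_{w-1}\ge2^w$ give
\[
\|x-Bx\|\le\sum_{v<w}\frac{m_v}{m_w}+\sum_{v>w}\frac{m_w^3}{m_v}
\le\frac{2m_{w-1}}{m_w}+\frac2{m_w}\le\frac4{m_{w-1}^3}\le2^{-w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $X$ be the closed span of $(u_i)_i$ in $X(H,C)$. It is reflexive, $(u_i)_i$ is
a $1$-unconditional basis of it, and its asymptotic models are as in Corollary
\ref{model}.

Fix an infinite $M\subset\N$. By recursion on $|F|$ we define $w_F$, $x_F$, and
$B_F$ for nonempty $F\in\Sch_\xi$. First choose
\[
w_F\ge\max F\qquad\text{with}\qquad D_{w_F}=\bigcup_{G\sqsubset F}B_G.
\]
Then obtain $x_F$ and $B_F$ from Lemma \ref{vector}, applied to $w_F$ and to a tail
of $M$ so remote that $\supp x_F>\supp x_G$ for all $G\sqsubset F$. We have
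$B_F>w_F>D_{w_F}$ and $w_F\ge\max F$. Thus the sets $B_G$ along a branch are
successive and their minima form a member of $\Sch_\xi$. Their union lies in $\C$,
and the recursion can continue.

Let $(w_l,x_l,B_l)_{l=1}^n$ be the choices made along a branch, so that $w_l\ge l$.
For $t\in B_l$ we have $C_t=B_1\cup\cdots\cup B_{l-1}$. Hence a free set meets at
most one $B_l$, and
\[
\Big\|\sum_{l=1}^na_lx_l\Big\|
\le\Big\|\sum_{l=1}^na_lB_lx_l\Big\|+\sum_{l=1}^n2^{-l}|a_l|\le2\max_l|a_l|.
\]
Since $\|x_l\|\ge1/2$ and the basis is $1$-unconditional, the vectors $x_F/\|x_F\|$
form a block tree of height $\omega^\xi$, supported by $(u_i)_{i\in M}$, whose
branches are $4$-equivalent to the unit vector bases of $\ell_\infty^n$. It is
weakly null because $\supp x_F>\max F$ and the basis is shrinking. By Lemma
\ref{game}, the closed span of $(u_i)_{i\in M}$ is not Asymptotic $\ell_1$.
\end{proof}

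\begin{thebibliography}{AGMM}

\bibitem[AA]{AA} D. E. Alspach and S. A. Argyros, \emph{Complexity of weakly null
sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem[AD]{AD} S. A. Argyros and I. Deliyanni, \emph{Examples of asymptotic
$\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.

\bibitem[AGMM]{AGMM} S. A. Argyros, A. Georgiou, A. Manoussakis, and P. Motakis,
\emph{The complete separation of the two finer asymptotic $\ell_p$ structures for
$1\le p<\infty$}, arXiv:2106.12323.

\bibitem[AGM]{AGM} S. A. Argyros, A. Georgiou, and P. Motakis, \emph{Non-asymptotic
$\ell_1$ spaces with unique $\ell_1$ asymptotic model}, arXiv:1910.02335.

\bibitem[CS]{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's space}, Lecture
Notes in Math. 1363, Springer, 1989.

\bibitem[DFJP]{DFJP} W. J. Davis, T. Figiel, W. B. Johnson, and A. Pe\l czy\'nski,
\emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974),
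311--327.

\bibitem[FJ]{FJ} T. Figiel and W. B. Johnson, \emph{A uniformly convex Banach space
which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974), 179--190.

\bibitem[FOSZ]{FOSZ} D. Freeman, E. Odell, B. Sari, and B. Zheng, \emph{On
spreading sequences and asymptotic structures}, Trans. Amer. Math. Soc.
\textbf{370} (2018), 6933--6953.

\bibitem[HO]{HO} L. Halbeisen and E. Odell, \emph{On asymptotic models in Banach
spaces}, Israel J. Math. \textbf{139} (2004), 253--291.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I.
Sequence spaces}, Springer, 1977.

\bibitem[MMT]{MMT} B. Maurey, V. D. Milman, and N. Tomczak-Jaegermann,
\emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv.
Appl. \textbf{77}, Birkh\"auser, 1995, 149--175.

\bibitem[MR]{MR} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null
sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977),
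77--98.

\bibitem[T]{T} B. S. Tsirelson, \emph{Not every Banach space contains an imbedding
of $\ell_p$ or $c_0$}, Funct. Anal. Appl. \textbf{8} (1974), 138--141.

\end{thebibliography}

\end{document}
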